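\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,textwidth=14.5cm,textheight=23cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
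\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ST}{ST}

\begin{document}

\title[Zeta functions of Berglund--H\"ubsch varieties]{The zeta functions of Berglund--H\"ubsch Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an invertible polynomial of Calabi--Yau type with exponent matrix $A$, let $G$ be an admissible group of diagonal symmetries of $W$, and let $\Fq$ be a finite field of characteristic prime to $\det A$. We factorise explicitly, in terms of Gauss sums, the zeta function of every smooth Calabi--Yau model over $\Fq$ of the orbifold attached to $(W,G)$. The special case where $q$ is a prime congruent to $1$ modulo $\det A$ proves a conjecture of Aldi and Peruni\v{c}i\'c, in all dimensions and for all groups. The proof expresses the number of points as a volume over $\Fq((t))$ and recognises in it the Poincar\'e series of the Milnor rings of the mirror. We deduce that a pair of Berglund--H\"ubsch mirror pencils satisfies Wan's mirror congruence if and only if $W$ and its transpose have the same weights.
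\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$ be an integer and $A$ an $n\times n$ matrix of non-negative integers, with rows $a_1,\dots,a_n$. We suppose that the polynomial $W=x^{a_1}+\dots+x^{a_n}$ is \emph{invertible}, i.e.\ a sum, in disjoint sets of variables, of polynomials of the two types
\begin{align*}
&x_1^{e_1}x_2+\dots+x_{r-1}^{e_{r-1}}x_r+x_r^{e_r} &&\text{(chain, $r\geq1$),}\\
&x_1^{e_1}x_2+\dots+x_{r-1}^{e_{r-1}}x_r+x_r^{e_r}x_1 &&\text{(loop, $r\geq2$),}
\end{align*}
with all $e_j\geq2$. Thus $x^{a_j}=x_j^{e_j}x_{\sigma(j)}$, where the successor $\sigma(j)$ is undefined, and the second factor absent, at the end of a chain. The transposed matrix defines another invertible polynomial $W^T$.

Put $u=(1,\dots,1)$. The weights of $W$ are the entries of the column $w=A^{-1}u^T$ and those of $W^T$ are the entries of the row $w^\vee=uA^{-1}$. All of them lie in $(0,\frac12]$. We impose the Calabi--Yau condition
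\begin{equation}\label{eq:CY}
w_1+\dots+w_n=1,\qquad\text{or equivalently}\qquad w_1^\vee+\dots+w_n^\vee=1.
\end{equation}

The groups of diagonal symmetries of $W$ and of $W^T$ are
\[G_A=\{\lambda\in(\Q/\Z)^n\mid A\lambda=0\},\qquad G_{A^T}=\{\gamma\in(\Q/\Z)^n\mid \gamma A=0\}.\]
We represent their elements by vectors with entries in $[0,1)$; the \emph{age} of an element is the sum of these entries and its \emph{support} is the set of indices of the non-zero ones. The pairing $(\gamma,\lambda)\mapsto\gamma A\lambda \bmod \Z$ is perfect. A subgroup $G\subset G_A$ is \emph{admissible} if it contains $w$ and if all its elements have integral age. Its annihilator $G^T$ is then admissible for $W^T$, and $(W^T,G^T)$ is the mirror of $(W,G)$ in the sense of Berglund--H\"ubsch \cite{BH} and Krawitz \cite{Kra}.

Let $\Fq$ be a finite field of characteristic $p\nmid\det A$. For $\psi\in\Fq$, we denote by $Y_\psi$ the quotient by $G$ of the hypersurface
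\[W-\psi x_1\cdots x_n=0\]
in the weighted projective space defined by $w$. By a \emph{model} of $Y_\psi$ we mean a smooth, proper, geometrically connected variety over $\Fq$ with trivial canonical bundle which is birational to $Y_\psi$ over $\Fq$. Crepant resolutions are the main examples.

When $p\equiv1 \bmod \det A$, Aldi and Peruni\v{c}i\'c computed the eigenvalues of a Frobenius operator on a $p$-adic version of Borisov's complex for $(W,G)$. They conjectured that the resulting supertrace, a sum of products of values of the $p$-adic gamma function, is the number of points of any crepant resolution of $Y_0$ (see \cite[Conjecture~4.1]{AP1} for $\F_p$ and \cite[Conjecture~3.1]{AP2} for its extensions). They proved this for $G=\langle w\rangle$ in three cases: elliptic curves, diagonal polynomials with pairwise coprime weights, and the fourteen diagonal K3 surfaces, whose zeta functions had been found by Goto \cite{Go}. The corresponding statement for Hodge numbers is known: it follows from the McKay correspondence \cite{Ya} and from the theorem of Chiodo and Ruan \cite{CR}. The action of Frobenius on orbifold cohomology is studied in \cite{Ro}.

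We prove the conjecture in general, and we remove the congruence condition on the field. Call \emph{triple} a datum $(\gamma,\lambda,D)$ where $\gamma\in G^T$, $\lambda\in G$ and $D$ is a set of indices on which $\sigma$ is defined, such that
\begin{equation}\label{eq:partition}
\{1,\dots,n\}=\supp\gamma\ \sqcup\ \supp\lambda\ \sqcup\ D\ \sqcup\ \sigma(D).
\end{equation}
With the Gauss sums $g_q$ of \S\ref{ss:gauss}, the result is as follows (Theorems~\ref{thm:count} and~\ref{thm:AP}).

\begin{theoremA}
For every model $Z$ of $Y_0$ over $\Fq$,
\[\card{Z(\Fq)}=\sum_{\substack{(\gamma,\lambda,D)\\ q\gamma=\gamma}}q^{\age(\lambda)+\card{D}-1}\prod_{j\in\supp\gamma}g_q(\gamma_j),\]
the sum being over the triples. In particular, the conjecture of Aldi and Peruni\v{c}i\'c is true.
\end{theoremA}

This gives the characteristic polynomial of Frobenius on each cohomology group of $Z$ (Corollary~\ref{cor:zeta}).

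Our second result concerns the pencil. Wan \cite{Wan} proved that a Dwork hypersurface and its mirror have the same number of points modulo $q$, and conjectured such a congruence for ``strong mirror pairs'' in general; quotient constructions were treated by Fu and Wan \cite{FW}. Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKSSVW} showed that invertible pencils in ordinary projective space with the same dual weights $w^\vee$ have a common factor in their zeta functions. The question of which Berglund--H\"ubsch pairs satisfy Wan's congruence is discussed in \cite[Remark~4.2]{AP1}, where a pair of elliptic curves violating it is given. For pencils we obtain the exact criterion.

Write $w_j^\vee=d_j/d$ with $d$ minimal, and call $\psi$ \emph{regular} for $W$ if $\psi^d\prod_jd_j^{d_j}\neq d^d$ in $\Fq$. For regular $\psi$ we define in \S\ref{ss:volume} an integer $N_{W,G,\psi}(q)$. It equals $\card{Z(\Fq)}$ for every model $Z$ of $Y_\psi$, and it still makes sense when there is no model.

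\begin{theoremB}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The weights of $W^T$ are a permutation of those of $W$.
\item[(b)] For every $q$ prime to $\det A$ and every $\psi\in\Fq$ regular for $W$ and $W^T$,
\[N_{W,G,\psi}(q)\equiv N_{W^T,G^T,\psi}(q) \mod q.\]
\end{enumerate}
\end{theoremB}

We never resolve the singularities of $Y_\psi$. Following Weil and Batyrev \cite{Ba}, we replace the number of points of a model by the volume of an affine hypersurface in a torus. We cut this volume according to the valuations of the coordinates, as is done for Igusa zeta functions in \cite{DH}, and we count each piece with Gauss sums by the method of Delsarte \cite{Ds} and Koblitz \cite{Ko}. The coefficient of each product of Gauss sums is then an infinite series, which we identify with the Poincar\'e series of a twisted sector of the \emph{mirror}. A related identity for stringy $E$-functions over $\C$ was found by Batyrev and Schaller \cite{BS}.

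In \S\ref{s:prelim} we collect the formulas on Gauss sums and Milnor rings that we need. The hypersurfaces in the torus are counted in \S\ref{s:torus} and the models in \S\ref{s:models}. We compare the result with the supertrace of Aldi and Peruni\v{c}i\'c in \S\ref{s:AP}, which is the only place where $p\equiv1\bmod\det A$ is assumed. Theorem~B is proved in \S\ref{s:congruence}, and \S\ref{s:examples} contains examples. Note that the method compares traces; it does not construct a map from Borisov's complex to the cohomology of $Z$.

\section{Gauss sums and Milnor rings}\label{s:prelim}

\subsection{Gauss sums formulas}\label{ss:gauss}

Throughout \S\ref{ss:gauss}, $q=p^h$ is any prime power. We fix embeddings of $\overline\Q$ into $\C$ and into $\overline\Q_p$, and we normalise the valuation $v$ of $\overline\Q_p$ by $v(q)=1$. Let $\tau$ be the Teichm\"uller character, $\pi$ a root of $\pi^{p-1}=-p$, and $\zeta$ the $p$-th root of unity congruent to $1+\pi$ modulo $\pi^2$. We put $\varphi(x)=\zeta^{\Tr_{\Fq/\F_p}x}$ and write $\langle\cdot\rangle$ for the fractional part.

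\begin{definition}
For $\beta\in\Q/\Z$ such that $q\beta=\beta$, let $\chi_\beta=\tau^{(q-1)\beta}$ and
\[g_q(\beta)=\sum_{x\in\Fq^*}\varphi(x)\chi_\beta(x)^{-1}.\]
For $\gamma\in(\Q/\Z)^n$ such that $q\gamma=\gamma$, let $\Pi_q(\gamma)=\prod_{j\in\supp\gamma}g_q(\gamma_j)$.
\end{definition}

We have $g_q(0)=-1$, and $g_q(\beta)$ has complex absolute value $q^{1/2}$ if $\beta\neq0$. We shall use Fourier inversion, the Hasse--Davenport lifting formula and Stickelberger's theorem (see \cite[Chapters~1 and~11]{BEW}):
\begin{gather}
\varphi(x)=\frac1{q-1}\sum_{q\beta=\beta}g_q(\beta)\chi_\beta(x)\qquad(x\in\Fq^*),\label{eq:fourier}\\
-g_{q^r}(\beta)=(-g_q(\beta))^r,\label{eq:HD}\\
v(g_q(\beta))=\frac1h\sum_{i=0}^{h-1}\langle p^i\beta\rangle.\label{eq:stick}
\end{gather}
If $p$ is odd and $0\leq a<p-1$, the Gross--Koblitz formula \cite{GK} and Stickelberger's congruence read
\begin{equation}\label{eq:GK}
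g_p\Bigl(\frac a{p-1}\Bigr)=-\pi^a\,\Gamma_p\Bigl(\frac a{p-1}\Bigr)\equiv-\frac{\pi^a}{a!}\mod\pi^{a+1}.
\end{equation}

\subsection{The standard basis}\label{ss:basis}

Condition \eqref{eq:CY} is not used in this \S\ref{ss:basis}. We put
\[\Omega(W)=\C[x_1,\dots,x_n]/(\partial_1W,\dots,\partial_nW)\cdot dx_1\wedge\dots\wedge dx_n.\]
Call a row $m\in\Z^n$ \emph{standard} if $1\leq m_i\leq e_i$ for all $i$ and if, on each chain (numbered as in the introduction), the longest initial segment on which $m$ agrees with $(e_1,1,e_3,1,\dots)$ has even length, possibly zero. By a result of Kreuzer \cite{Kre} (see also \cite{Kra}), the forms
\[x^m\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\qquad(m\text{ standard})\]
are a basis of $\Omega(W)$. The next lemma is a reformulation of the mirror map of Kreuzer and Krawitz. We write $\one_D$ for the indicator vector of $D$.

\begin{lemma}\label{lem:basis}
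The map $m\mapsto c=mA^{-1}$ is a bijection from the set of standard rows onto the set of vectors $\gamma+\one_D$, where $\gamma\in G_{A^T}$ and where $D$ is a set on which $\sigma$ is defined such that $\{1,\dots,n\}=\supp\gamma\sqcup D\sqcup\sigma(D)$.
\end{lemma}

\begin{proof}
Write $i^-=\sigma^{-1}(i)$, and put $c_{i^-}=0$ if $i$ begins a chain. The relation $m=cA$ means that $m_i=e_ic_i+c_{i^-}$ for all $i$.

Suppose that $1\leq m_i\leq e_i$ for all $i$. The map $c_{i^-}\mapsto c_i$ is then a contraction which sends $[0,1]$ into itself. Hence all the $c_i$ are in $[0,1]$, by induction on a chain and by uniqueness of the fixed point on a loop. Moreover,
\[c_i=1\iff(m_i=e_i\text{ and }c_{i^-}=0),\qquad c_i=0\iff(m_i=1\text{ and }c_{i^-}=1).\]
On a loop, therefore, either no $c_i$ is an integer or the $c_i$ are alternately $1$ and $0$. On a chain, the integral $c_i$ form an initial segment $1,0,1,0,\dots$, which is the segment occurring in the definition of a standard row. So $m$ is standard if and only if each entry $1$ of $c$ is followed by an entry $0$. In that case $c$ has the required form, with $D=\{i\mid c_i=1\}$.

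Conversely, let $c=\gamma+\one_D$ be as in the statement. Then $m=cA$ is integral, and it only remains to check that $1\leq m_i\leq e_i$. If $i\in\supp\gamma$, then $0<c_i<1$ and $0\le c_{i^-}<1$, so that $0<m_i<e_i+1$. If $i\in\sigma(D)$, then $m_i=1$. If $i\in D$, then $c_{i^-}$ is an integer different from $1$, so that $m_i=e_i$.
\end{proof}

For $\lambda\in G_A$, let $I(\lambda)$ be the complement of $\supp\lambda$. It is stable under $\sigma$, so the restriction $W_\lambda$ of $W$ to the variables indexed by $I(\lambda)$ is again invertible. Likewise, for $\gamma\in G_{A^T}$, the complement $I(\gamma)$ of $\supp\gamma$ is stable under $\sigma^{-1}$, which is the successor map of $W^T$, and we obtain an invertible polynomial $W^T_\gamma$ in variables $y_j$, $j\in I(\gamma)$. We grade $\Omega(W^T_\gamma)$ by giving $y_j$ and $dy_j$ the degree $w_j^\vee$. An element $\eta\in G^T$ acts on it by $y_j\mapsto\mathbf e(\eta_j)y_j$, where $\mathbf e\colon\Q/\Z\to\C^*$ is the usual exponential. When there is no variable, $\Omega$ is $\C$ in degree $0$. Exponents of monomials are extended by zero to vectors of length $n$.

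\begin{corollary}\label{cor:triples}
The triples $(\gamma,\lambda,D)$ index both of the following sets:
\begin{enumerate}
\item[(a)] the standard basis of $\bigoplus_{\lambda\in G}\Omega(W_\lambda)^G$, the exponent $m$ being given by $mA^{-1}=\gamma+\one_D$;
\item[(b)] the standard basis of $\bigoplus_{\gamma\in G^T}\Omega(W_\gamma^T)^{G^T}$, the exponent $b$ being given by $A^{-1}b=\lambda+\one_{\sigma(D)}$ and the degree being $w^\vee b=\age(\lambda)+\card D$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rows $a_j$ with $j\in I(\lambda)$ are supported in $I(\lambda)$. Thus Lemma~\ref{lem:basis}, applied to $W_\lambda$, indexes the standard basis of $\Omega(W_\lambda)$ by the pairs $(\gamma,D)$ with $\gamma\in G_{A^T}$ which satisfy \eqref{eq:partition}. An element $\lambda'\in G$ acts on the corresponding form by $\mathbf e(m\lambda')=\mathbf e(\gamma A\lambda')$, so the form is invariant exactly when $\gamma\in G^T$. This proves (a), and (b) is (a) for the mirror.
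\end{proof}

\section{Number of points of the hypersurfaces in the torus}\label{s:torus}

From now on, the notations and assumptions are those of the introduction. We write $G^T_q=\{\gamma\in G^T\mid q\gamma=\gamma\}$.

\subsection{The torus}

Consider the dual lattices
\[L=\{\nu\in\Q^n\mid \nu\bmod\Z^n\in G\},\qquad M=\{m\in\Z^n\mid m\nu\in\Z\text{ for all }\nu\in L\}.\]
As $G$ is admissible, $M$ contains $u$ and the $a_j$, and $L$ contains $w$. We have $a_jw=uw=1$. The map $\gamma\mapsto\gamma A$ identifies $G^T$ with $M/\sum_j\Z a_j$; the order of this group divides $\det A$ and so is prime to $p$.

Let $\widetilde T$ and $T$ be the split tori over $\Fq$ with character groups $M$ and $M\cap w^\perp$. The group by which we divide to form $Y_\psi$ is the kernel of $\Gm^n\to\widetilde T$. We have $T=\widetilde T/w(\Gm)$, and $\widetilde T\simeq T\times\Gm$ because $uw=1$. The hypersurface
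\[U_\psi\colon F_\psi=0,\qquad F_\psi=x^{-u}W-\psi,\]
of $T$ is a dense open subset of $Y_\psi$. For $S\subset\{1,\dots,n\}$, let $W_S=\sum_{j\in S}x^{a_j}$. If $S\neq\varnothing$, let $V_S\subset T$ be defined by $x^{-u}W_S=0$.

\begin{lemma}\label{lem:smooth}
The hypersurfaces $V_S$ are smooth or empty. So is $U_\psi$ if $\psi$ is regular.
\end{lemma}

\begin{proof}
We may work in $\widetilde T$. As $p\nmid\det A$, there are vector fields $\theta_j$ on $\widetilde T$ such that $\theta_jx^m=(mA^{-1})_jx^m$. For $j\in S$, the function $\theta_jW_S=x^{a_j}$ does not vanish. At a singular point of $W-\psi x^u=0$, we have $x^{a_j}=\psi w_j^\vee x^u$ for all $j$. Since $\sum_jd_ja_j=du$ and $\sum_jd_j=d$, this gives $\psi^d\prod_j(d_j/d)^{d_j}=1$.
\end{proof}

\subsection{Computation of the number of points}

\begin{proposition}\label{prop:torus}
For $S\subset\{1,\dots,n\}$, put
\[E_S=(q-1)^{n-\card S}\sum_{\substack{\gamma\in G^T_q\\ \supp\gamma\subset S}}\ \prod_{j\in S}g_q(\gamma_j).\]
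If $S\neq\varnothing$, then $q\card{V_S(\Fq)}=(q-1)^{n-1}+E_S$. If $\psi\neq0$, then
\[q\card{U_\psi(\Fq)}=(q-1)^{n-1}+\frac1{q-1}\sum_{(\gamma_0,\gamma)}\chi_{\gamma_0}(-\psi)\prod_{j=0}^ng_q(\gamma_j),\]
where $\gamma_0,\gamma_1,\dots,\gamma_n$ run over $\frac1{q-1}\Z\cap[0,1)$ subject to $\gamma_0u+\gamma A\in M$.
\end{proposition}

\begin{proof}
Let $H$ be $W_S$ or $W-\psi x^u$, and let $V\subset T$ be the corresponding hypersurface. The function $H$ on $\widetilde T$ is homogeneous of degree $1$ under $w(\Gm)$. Summing first along the orbits of $w(\Fq^*)$, we find
\[\sum_{x\in\widetilde T(\Fq)}\varphi(H(x))=q\card{V(\Fq)}-(q-1)^{n-1}.\]
Now apply \eqref{eq:fourier} to each monomial of $H$. The character
\[x\longmapsto\chi_{\gamma_0}(x^u)\prod_{j=1}^n\chi_{\gamma_j}(x^{a_j})=\tau\bigl(x^{(q-1)(\gamma_0u+\gamma A)}\bigr)\]
of the group $\widetilde T(\Fq)=\operatorname{Hom}(M,\Fq^*)$, which has order $(q-1)^n$, is trivial if and only if $\gamma_0u+\gamma A\in M$. When $\gamma_0=0$, this says that $\gamma\in G^T$. Both formulas follow by orthogonality.
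\end{proof}

\section{Number of points of the Calabi--Yau models}\label{s:models}

Throughout \S\ref{s:models}, $\psi$ is regular; note that $\psi=0$ always is.

\subsection{The number of points as a volume}\label{ss:volume}

Let $\omega_T$ be the wedge product of the logarithmic differentials of a basis of the characters of $T$. By Lemma~\ref{lem:smooth}, $\omega=\Res(\omega_T/F_\psi)$ is a nowhere vanishing form of degree $n-2$ on $U_\psi$.

The cocharacter group of $T$ is $L/\Z w$. Each class has a unique representative $\nu$ such that $\min_ja_j\nu=0$; we call it \emph{reduced}. For any $\nu\in L$ such that $A\nu\geq0$, let $S(\nu)=\{j\mid a_j\nu=0\}$. Since $u\nu=w^\vee A\nu$ is an integer and the $w_j^\vee$ are positive,
\begin{equation}\label{eq:positive}
u\nu\geq1\quad\text{if }A\nu\geq0\text{ and }\nu\neq0.
\end{equation}

\begin{lemma}\label{lem:gauge}
On any model $Z$ of $Y_\psi$, the form $\omega$ has neither zeros nor poles.
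\end{lemma}

\begin{proof}
Choose a smooth complete fan in $L/\Z w$ such that, on each cone, the minimum of the $a_j\nu$ is attained at a fixed index. Let $\nu_1,\dots,\nu_{n-1}$ be the reduced generators of a maximal cone, and $j_0$ an index such that $a_{j_0}\nu_i=0$ for all $i$. In the coordinates $z_i$ of the corresponding chart,
\[F_\psi=\Bigl(\prod_iz_i^{-u\nu_i}\Bigr)P,\qquad P=\sum_j\prod_iz_i^{a_j\nu_i}-\psi\prod_iz_i^{u\nu_i}.\]
Restrict $P$ to a torus orbit in the boundary and pull the result back to $T$. By \eqref{eq:positive} we obtain $W_S/x^{a_{j_0}}$ for some $S$ containing $j_0$. Lemma~\ref{lem:smooth} thus shows that $P=0$ is smooth and has no component in the boundary. The closure $\overline U_\psi$ of $U_\psi$ is therefore smooth and proper, and
\[\omega=\pm\prod_iz_i^{u\nu_i-1}\cdot\Res\frac{dz_1\wedge\dots\wedge dz_{n-1}}P\]
is regular on it, again by \eqref{eq:positive}. The birational map from $Z$ to $\overline U_\psi$ is defined outside a subset of codimension $2$, so $\omega$ is regular on $Z$. A non-zero section of the trivial line bundle on $Z$ vanishes nowhere.
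\end{proof}

Let $K=\Fq((t))$ and $\mathcal O=\Fq[[t]]$. We recall Weil's formula \cite[Theorem~2.2.5]{We}: if $X$ is smooth of relative dimension $r$ over $\mathcal O$ and if $\omega'$ generates $\Omega^r_{X/\mathcal O}$, then
\[\int_{X(\mathcal O)}\card{\omega'}=q^{-r}\card{X(\Fq)}.\]

\begin{definition}
We put $N_\psi(q)=N_{W,G,\psi}(q)=q^{n-2}\int_{U_\psi(K)}\card\omega$.
\end{definition}

\begin{proposition}\label{prop:volume}
For every model $Z$ of $Y_\psi$, we have $\card{Z(\Fq)}=N_\psi(q)$. Whether or not a model exists,
\begin{equation}\label{eq:strata}
N_\psi(q)=\card{U_\psi(\Fq)}+\sum_{\nu\neq0\text{ reduced}}q^{-u\nu}\card{V_{S(\nu)}(\Fq)}.
\end{equation}
In particular,
\begin{equation}\label{eq:difference}
N_\psi(q)=N_0(q)+\card{U_\psi(\Fq)}-\card{U_0(\Fq)}.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is Batyrev's argument \cite{Ba}. By Lemma~\ref{lem:gauge} and Weil's formula, the volume of $Z(K)=Z(\mathcal O)$ is $q^{2-n}\card{Z(\Fq)}$. It is also the volume of $U_\psi(K)$, because subvarieties of smaller dimension have measure zero.

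The group $T(K)$ is the disjoint union of the cosets $t^\nu T(\mathcal O)$ with $\nu$ reduced. For $\nu\neq0$, the Laurent polynomial
\[F^\nu(x)=t^{u\nu}F_\psi(t^\nu x)=\sum_jt^{a_j\nu}x^{a_j-u}-\psi t^{u\nu}\]
has coefficients in $\mathcal O$ and reduces to $x^{-u}W_{S(\nu)}$. It therefore defines a smooth $\mathcal O$-scheme with special fibre $V_{S(\nu)}$. Translation by $t^\nu$ changes $\omega$ into $t^{u\nu}\Res(\omega_T/F^\nu)$. By Weil's formula, the coset contributes $q^{-u\nu}\card{V_{S(\nu)}(\Fq)}$ to $N_\psi(q)$. In the same way, $T(\mathcal O)$ contributes $\card{U_\psi(\Fq)}$. The series converges since $u\nu=\sum_jw_j^\vee(a_j\nu)$.
\end{proof}

\subsection{Summation of the series}

\begin{theorem}\label{thm:count}
Let $h_\gamma(\delta)$ be the dimension of the part of degree $\delta$ of $\Omega(W_\gamma^T)^{G^T}$. Then
\begin{equation}\label{eq:main}
N_0(q)=\sum_{\substack{(\gamma,\lambda,D)\\ q\gamma=\gamma}}q^{\age(\lambda)+\card D-1}\,\Pi_q(\gamma)=\sum_{\gamma\in G_q^T}\Pi_q(\gamma)\sum_\delta h_\gamma(\delta)\,q^{\delta-1}.
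\end{equation}
\end{theorem}

\begin{proof}
We have $U_0=V_{S(0)}$, so \eqref{eq:strata} and Proposition~\ref{prop:torus} give
\[qN_0(q)=\sum_{\nu\text{ reduced}}q^{-u\nu}\bigl(E_{S(\nu)}+(q-1)^{n-1}\bigr).\]
The elements $\nu'\in L$ such that $A\nu'\geq0$ which are not reduced are the $\nu+kw$ with $\nu$ reduced and $k\geq1$. They satisfy $S(\nu')=\varnothing$ and $u\nu'=u\nu+k$. Since $E_\varnothing=(q-1)^n$, we have $(q-1)^{n-1}=\sum_{k\geq1}q^{-k}E_\varnothing$, and hence
\[qN_0(q)=\sum_{\nu\in L,\ A\nu\geq0}q^{-u\nu}E_{S(\nu)}.\]
Put $b=A\nu$ and insert the definition of $E_S$. The condition $\supp\gamma\subset S(\nu)$ means that $b$ is supported in $I(\gamma)$. We obtain $qN_0(q)=\sum_{\gamma\in G^T_q}\Pi_q(\gamma)R_\gamma$, where
\[R_\gamma=\sum_{\substack{b\in\Z_{\geq0}^{I(\gamma)}\\ A^{-1}b\in L}}\ \prod_{j\in I(\gamma)}\varepsilon(b_j)\,q^{-w_j^\vee b_j},\qquad \varepsilon(k)=\begin{cases}-1&\text{if }k=0,\\ q-1&\text{if }k\geq1.\end{cases}\]
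Now $A^{-1}b$ belongs to $L$ if and only if $\eta b\in\Z$ for all $\eta\in G^T$. Moreover $\sum_k\varepsilon(k)z^k=(qz-1)/(1-z)$ for $\card z<1$. Therefore
\begin{equation}\label{eq:R}
R_\gamma=\frac1{\card{G^T}}\sum_{\eta\in G^T}\ \prod_{j\in I(\gamma)}\frac{qz_j-1}{1-z_j},\qquad z_j=\mathbf e(\eta_j)\,q^{-w_j^\vee}.
\end{equation}

We compare this with the Milnor ring of $W_\gamma^T$. The operator $\eta\,q^{-\deg}$ multiplies $y_j$ and $dy_j$ by $z_j$, and it multiplies $\partial_jW_\gamma^T$ by $q^{-1}z_j^{-1}$. These partial derivatives form a regular sequence over $\C$. By the Koszul resolution, the trace of $\eta\,q^{-\deg}$ on $\Omega(W_\gamma^T)$ is
\[\prod_{j\in I(\gamma)}z_j\,\frac{1-q^{-1}z_j^{-1}}{1-z_j}=q^{-\card{I(\gamma)}}\prod_{j\in I(\gamma)}\frac{qz_j-1}{1-z_j}.\]
Averaging over $\eta$ and using \eqref{eq:R} and Corollary~\ref{cor:triples}~(b), we get
\[R_\gamma=\sum_\delta h_\gamma(\delta)\,q^{\card{I(\gamma)}-\delta}=\sum_{(\lambda,D)}q^{\card{I(\gamma)}-\age(\lambda)-\card D},\]
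the last sum being over the triples with first component $\gamma$. By \eqref{eq:partition},
\[\card{I(\gamma)}=\card{\supp\lambda}+2\card D=\age(\lambda)+\age(-\lambda)+2\card D.\]
The exponent is thus $\age(-\lambda)+\card D$. As $\lambda\mapsto-\lambda$ permutes the triples, the first equality of \eqref{eq:main} follows. The second one is Corollary~\ref{cor:triples}~(b) again.
\end{proof}

\begin{remark}
The numbers $N_\psi(q)$ are rational integers. Indeed, for $\gamma\neq0$ in $G_q^T$ the product of the $\chi_{\gamma_j}$ is trivial, so $\Pi_q(\gamma)/q$ is a Jacobi sum up to sign. For $\gamma=0$, we have $\age(\lambda)+\card D\geq1$ by \eqref{eq:partition}. The terms of the first sum in \eqref{eq:main} are therefore algebraic integers, and Galois conjugation permutes them. The case $\psi\neq0$ follows from \eqref{eq:difference}.
\end{remark}

\subsection{Factorisation of the zeta function}

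The map $(\gamma,\lambda,D)\mapsto(q\gamma,\lambda,D)$ permutes the triples. To the orbit $o$ of $(\gamma,\lambda,D)$ we attach its length $f=f_o$ and the numbers
\[k=\age(\lambda)+\card D-1,\qquad i_o=2k+\card{\supp\gamma},\qquad\alpha_o=q^{fk}\prod_{j\in\supp\gamma}\bigl(-g_{q^f}(\gamma_j)\bigr).\]
They depend only on $o$, because $g_{q^f}(q\beta)=g_{q^f}(\beta)$.

\begin{corollary}\label{cor:zeta}
If $Z$ is a model of $Y_0$ over $\Fq$, then
\[\exp\Bigl(\sum_{r\geq1}\card{Z(\F_{q^r})}\frac{t^r}r\Bigr)=\prod_o\bigl(1-\alpha_ot^{f_o}\bigr)^{(-1)^{i_o+1}}.\]
For $\ell\neq p$, the reversed characteristic polynomial of the geometric Frobenius on $H^i(Z_{\overline\F_q},\Q_\ell)$ is $\prod_{i_o=i}(1-\alpha_ot^{f_o})$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:count} over $\F_{q^r}$. By \eqref{eq:HD}, an orbit of length $f$ contributes $(-1)^{i_o}f\alpha_o^{r/f}$ if $f$ divides $r$, and $0$ otherwise. This gives the product. The reciprocal roots of $1-\alpha_ot^{f_o}$ have absolute value $q^{i_o/2}$, so the last assertion follows from the purity of the cohomology of smooth proper varieties \cite{De}.
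\end{proof}

\section{Link with the supertrace of Aldi and Peruni\v{c}i\'c}\label{s:AP}

In this \S\ref{s:AP}, we adopt the hypotheses of \cite[Conjecture~4.1]{AP1}: the partial derivatives of $W$ form a regular sequence in $\F_p[x_1,\dots,x_n]$, $\det A$ divides $p-1$, condition \eqref{eq:CY} holds and $G$ is admissible. Such a $W$ is a sum of chains and loops \cite{KS}. An exponent $e_j=1$ would make one or two of the weights add up to $1$, which is impossible since $n\geq3$. We are therefore in the situation of the introduction.

The cohomology of the complex of \cite{AP1} has a monomial basis indexed by the pairs $(\lambda,m)$, where $\lambda\in G$ and $m$ is the exponent of a $G$-invariant element of the standard basis of $\Omega(W_\lambda)$. Their twisted Frobenius is diagonal in this basis. With $c=mA^{-1}$, its eigenvalues and the supertrace of its $r$-th power are
\[\alpha(\lambda,m)=p^{\age(\lambda)-1}(-p)^{c_1+\dots+c_n}\prod_{j=1}^n\Gamma_p(c_j),\]
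\[\ST_{p^r}(A,G)=\sum_{(\lambda,m)}(-1)^{\card{I(\lambda)}}\alpha(\lambda,m)^r\]
(see \cite[Theorem~3.6]{AP1} and \cite[Remark~3.2]{AP2}; our $c$ and $\lambda$ are written $\gamma A^{-1}$ and $\lambda A^{-T}$ there). Some of the $c_j$ may be equal to $1$, as in \cite[Table~2]{AP2}.

\begin{theorem}\label{thm:AP}
If $Z$ is a crepant resolution of $Y_0$ over $\F_p$, then $\card{Z(\F_{p^r})}=\ST_{p^r}(A,G)$ for all $r\geq1$.
\end{theorem}

\begin{proof}
We first recall why $Z$ is a model. The variety $Y_0$ is the quotient of the smooth punctured cone $C=\{W=0\}\setminus\{0\}$ by the group $\Gamma$ generated by $G$ and by the weighted action of $\Gm$. The integral weights are smaller than $\det A$, hence than $p$, so the stabilisers have order prime to $p$. The group $\Gamma$ acts on $W$ and on $dx_1\wedge\dots\wedge dx_n$ by the same character. It thus preserves the nowhere vanishing form $\Res(dx_1\wedge\dots\wedge dx_n/W)$ on $C$. Consequently no stabiliser contains a pseudo-reflection, and $\Gamma$ acts freely in codimension $1$. The contraction of this form with the Euler vector field then descends to a generator of the canonical sheaf of the normal variety $Y_0$. As $Z\to Y_0$ is crepant, the canonical bundle of $Z$ is trivial.

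By Corollary~\ref{cor:triples}~(a), the pairs $(\lambda,m)$ correspond to the triples, with $c=\gamma+\one_D$. Every $\gamma$ satisfies $p\gamma=\gamma$. Using $\Gamma_p(0)=1$, $\Gamma_p(1)=-1$ and \eqref{eq:GK}, we find
\begin{align*}
\alpha(\lambda,m)&=p^{\age(\lambda)+\card D-1}(-p)^{\age(\gamma)}\prod_{j\in\supp\gamma}\Gamma_p(\gamma_j)\\
&=p^{\age(\lambda)+\card D-1}\prod_{j\in\supp\gamma}\bigl(-g_p(\gamma_j)\bigr).
\end{align*}
Since $\card{I(\lambda)}=\card{\supp\gamma}+2\card D$, Formula~\eqref{eq:HD} gives
\[(-1)^{\card{I(\lambda)}}\alpha(\lambda,m)^r=p^{r(\age(\lambda)+\card D-1)}\,\Pi_{p^r}(\gamma).\]
Hence $\ST_{p^r}(A,G)=N_0(p^r)$ by Theorem~\ref{thm:count}, and Proposition~\ref{prop:volume} finishes the proof.
\end{proof}

\begin{remark}
Condition \eqref{eq:CY} is part of the conjecture in \cite{AP1} but is not repeated in \cite[Conjecture~3.1]{AP2}. It cannot be weakened to $\sum_jw_j\in\Z$. For the Fermat cubic fourfold and $G=\langle w\rangle$, the untwisted sector gives the primitive cohomology and the two others give $p+p^3$, so the supertrace falls short of the number of points by $1+p^2+p^4$.
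\end{remark}

\section{The mirror congruence}\label{s:congruence}

We return to an arbitrary $q=p^h$ prime to $\det A$. A congruence modulo $q$ between algebraic numbers means here that their difference has valuation $v\geq1$.

\subsection{The number of points modulo \texorpdfstring{$q$}{q}}

Let $M_0=\Z u+\sum_j\Z a_j$. The group $M/M_0$ is isomorphic to $G^T/\langle w^\vee\rangle$, so its order is prime to $p$.

\begin{lemma}\label{lem:interior}
Let $\gamma_0,\dots,\gamma_n\in\frac1{q-1}\Z\cap[0,1)$ be such that $m=\gamma_0u+\gamma A$ belongs to $M$. Suppose that $\gamma_0\neq0$ or that $\gamma_1\cdots\gamma_n\neq0$. Then
\[v\Bigl(\prod_{j=0}^ng_q(\gamma_j)\Bigr)\geq2\]
if $m\notin M_0$, and also if $q=p$ and $m\neq u$.
\end{lemma}

\begin{proof}
Put $m^{(i)}=\langle p^i\gamma_0\rangle u+\sum_{j\geq1}\langle p^i\gamma_j\rangle a_j$. This is an element of $M$ congruent to $p^im$ modulo $M_0$, so in both cases it differs from $u$. Its entries are positive integers. Hence $m^{(i)}w>uw=1$, and $m^{(i)}w\geq2$ because it is an integer. By \eqref{eq:stick}, the valuation in the statement is the average of the $m^{(i)}w$ for $0\leq i<h$.
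\end{proof}

\begin{theorem}\label{thm:congruence}
For regular $\psi$, the class of $N_{W,G,\psi}(q)$ modulo $q$ depends only on $q$, on $\psi$ and on the multiset $\{w_1^\vee,\dots,w_n^\vee\}$. If $q=p$ is an odd prime,
\begin{equation}\label{eq:hasse}
N_{W,G,\psi}(p)\equiv1+(-1)^n\sum_{0\leq dk\leq p-1}\frac{(dk)!}{(d_1k)!\cdots(d_nk)!}\,\psi^{p-1-dk}\mod p.
\end{equation}
\end{theorem}

\begin{proof}
We begin with $\psi=0$ and examine the terms of \eqref{eq:main}. For a triple with $\gamma=0$, the exponent $b$ of Corollary~\ref{cor:triples}~(b) has positive entries, so $\age(\lambda)+\card D=w^\vee b\geq1$. Equality holds only for $b=u^T$, that is, for the triple $(0,w,\varnothing)$. These triples thus contribute $1$ modulo $q$. If $\gamma\neq0$, all the $p^i\gamma$ have positive integral age, so $v(\Pi_q(\gamma))\geq1$ by \eqref{eq:stick}. The term is then divisible by $q$ unless $\lambda=0$ and $D=\varnothing$, in which case $\gamma$ has full support. By Lemma~\ref{lem:interior},
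\begin{equation}\label{eq:N0mod}
N_0(q)\equiv1+\frac1q\sum_{\substack{\gamma\in\langle w^\vee\rangle,\ q\gamma=\gamma\\ \gamma_1\cdots\gamma_n\neq0}}\Pi_q(\gamma)\mod q.
\end{equation}

Now let $\psi\neq0$. We insert Proposition~\ref{prop:torus} into \eqref{eq:difference} and combine the terms where $\gamma_0=0$ with those coming from $U_0$. As $g_q(0)=-1$, this gives
\[N_\psi(q)=N_0(q)-\frac1{q-1}\sum_{\gamma\in G_q^T}\prod_{j=1}^ng_q(\gamma_j)+\frac1{q(q-1)}\sum_{\substack{\gamma_0\neq0\\ \gamma_0u+\gamma A\in M}}\chi_{\gamma_0}(-\psi)\prod_{j=0}^ng_q(\gamma_j).\]
In the first sum, only $\gamma=0$ contributes modulo $q$. In the second, Lemma~\ref{lem:interior} allows us to replace $M$ by $M_0$. Since $u=w^\vee A$, we obtain
\begin{equation}\label{eq:Npsimod}
N_\psi(q)\equiv N_0(q)+(-1)^n+\frac1{q(q-1)}\sum_{\substack{\gamma_0\neq0\\ \gamma+\gamma_0w^\vee\in\Z w^\vee+\Z^n}}\chi_{\gamma_0}(-\psi)\prod_{j=0}^ng_q(\gamma_j).
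\end{equation}
The sums in \eqref{eq:N0mod} and \eqref{eq:Npsimod} depend on $(W,G)$ only through $w^\vee$, and they do not change when its entries are permuted. This proves the first assertion.

Suppose finally that $q=p$ is odd. By Lemma~\ref{lem:interior}, the only terms that remain are those with $\gamma_0u+\gamma A=u$. They are given by $(p-1)\gamma_j=d_jk$ and $(p-1)\gamma_0=p-1-dk$, where $0<dk\leq p-1$. By \eqref{eq:GK} and the congruence $a!\,(p-1-a)!\equiv(-1)^{a+1}$, each of them is congruent to the term of index $k$ in \eqref{eq:hasse}. The constant $(-1)^n$ in \eqref{eq:Npsimod} is the term of index $0$.
\end{proof}

\subsection{Proof of Theorem B}

The dual weights of $W^T$ are the $w_j$, so Theorem~\ref{thm:congruence} shows that (a) implies (b).

Assume (b) and write $w_j=d_j'/d'$ with $d'$ minimal. Put $\mu=\min(d,d')$; we have $\mu\geq n\geq3$. Let $p>\det A$ be a prime such that $p\equiv-1\bmod 2dd'$. The number of elements of $\F_p$ which fail to be regular for $W$ or for $W^T$ is at most
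\[\gcd(d,p-1)+\gcd(d',p-1)=\gcd(d,2)+\gcd(d',2)\leq\mu.\]
Consider the difference of the right-hand sides of \eqref{eq:hasse} for $W$ and for $W^T$. It is a polynomial in $\psi$ of degree at most $p-1-\mu$, and by (b) it has at least $p-\mu$ roots in $\F_p$. It is therefore zero modulo $p$. As there are infinitely many such primes, we conclude that $d=d'$ and that
\[\prod_j(d_jk)!=\prod_j(d_j'k)!\qquad\text{for all }k\geq1.\]
Cancel the entries common to the two lists $(d_j)$ and $(d'_j)$. If some entries remain, let $a$ be the largest. For large $k$ there is a prime between $(a-1)k+1$ and $ak$, and it divides only one of the two sides. This is impossible, so the lists agree up to order and (a) holds.\qed

\section{Examples}\label{s:examples}

In all the examples, $G=\langle w\rangle$.

\begin{example}[a cubic curve]
Let $W=x_1^2x_2+x_2^2x_3+x_3^3$, so that $\det A=12$ and $w^\vee=(\frac12,\frac14,\frac14)$. The triples are $(0,\pm w,\varnothing)$ and $(\pm w^\vee,0,\varnothing)$. Hence $N_0(q)=1+q$ if $q\equiv3\bmod4$, and
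\[N_0(q)=1+q+\tfrac1q\,g_q(\tfrac12)\bigl(g_q(\tfrac14)^2+g_q(\tfrac34)^2\bigr)\qquad\text{if }q\equiv1\bmod4.\]
It is observed in \cite[\S3]{AP2} that this curve has $8$ points over $\F_7$, whereas the supertrace is not an integer. The condition $q\gamma=\gamma$ accounts for the discrepancy.
\end{example}

\begin{example}[a quartic surface]
Let $W=x_1^3x_2+x_2^3x_1+x_3^3x_4+x_4^3x_3$ and $q\equiv3\bmod4$. Then $g_q(\frac12)^2=-q$, and the triples such that $q\gamma=\gamma$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
$\gamma$&$\lambda$&number of $D$&contribution\\ \hline
$0$&$w,\ 2w,\ 3w$&$1$&$1+q+q^2$\\
$0$&$0$&$4$&$4q$\\
$(\frac12,\frac12,0,0),\ (0,0,\frac12,\frac12)$&$0$&$2$&$-4q$\\
$(\frac12,\frac12,\frac12,\frac12)$&$0$&$1$&$q$
\end{tabular}
\end{center}
The surface has $(q+1)^2$ points. For $q=3$ this can be seen directly, since $W$ takes the same values as the split quadratic form $2x_1x_2+2x_3x_4$.
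\end{example}

\begin{example}[a threefold of degree $256$]
The polynomial
\[W=x_1^4+x_1x_2^4+x_2x_3^4+x_3x_4^4+x_4x_5^5\]
defines a singular hypersurface in $\mathbb P(64,48,52,51,41)$. Here $\det A=1280$, $W^T$ is a quintic and $G^T=\langle w^\vee\rangle$ has order $5$. By the second form of \eqref{eq:main}, every model over a field of characteristic different from $2$ and $5$ has
\[1+101q+101q^2+q^3+\frac1q\sum_{k=1}^4g_q\Bigl(\frac k5\Bigr)^5\]
points, the last sum being omitted if $q\not\equiv1\bmod5$.
\end{example}

\begin{example}[failure of the congruence for a loop]
Let $W=x_1^2x_2+x_2^3x_3+x_3^4x_1+x_4^5$. The weights are $\frac1{25}(9,7,4,5)$ and the dual weights are $\frac15(2,1,1,1)$, so Wan's congruence fails for this pair of K3 pencils. For $p=11$ and $\psi=0$, Formula~\eqref{eq:hasse} gives
\[N_{W,G,0}(11)\equiv1+\frac{10!}{4!\,2!\,2!\,2!}\equiv3,\qquad N_{W^T,G^T,0}(11)\equiv1\mod 11.\]
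\end{example}

\end{document}
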